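\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Existence of quasiconformal harmonic maps]{On the existence of quasiconformal harmonic maps between surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schoen's extension conjecture with no hypothesis on the sign of the curvature. Let $\rho$ be a conformal metric on a Riemann surface with Poincar\'e metric $\lambda$, and let $\psi=\log(\rho/\lambda)$ have bounded gradient and Laplacian. If $\psi$ varies sublinearly with the distance, then every quasiconformal mapping onto the surface is homotopic, modulo the boundary, to a quasiconformal $\rho$-harmonic diffeomorphism. On the disk, among metrics with $\sup|\nabla_\lambda\psi|<1$, this condition is also necessary. The harmonic extension need not be unique.
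\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main definitions and notation}

Throughout, $\U$ is the unit disk and $S^1=\partial\U$. A Riemann surface is \emph{hyperbolic} if it is covered by $\U$. Its Poincar\'e metric of curvature $-1$ is written $\lambda$, so $\lambda(w)=2/(1-|w|^2)$ in $\U$. The distance $d$, the balls $B(a,r)$, the gradient $\nabla_\lambda$ and the Laplacian $\Delta_\lambda$ refer to this metric. So does the word bi-Lipschitz when no other metric is named. The letters $c,C$ stand for positive constants that may change from line to line.

Let $\rho=e^{\psi}\lambda$ be a smooth conformal metric on a hyperbolic surface $\Sigma_2$. A mapping $f:\Sigma_1\to\Sigma_2$ is \emph{$\rho$-harmonic} if
\begin{equation}\label{el}
f_{z\bar z}+\big((\log\rho^2)_w\circ f\big)\,f_zf_{\bar z}=0 .
\end{equation}
A diffeomorphism satisfies \eqref{el} exactly when its Hopf differential $\Phi=\rho(f)^2f_z\overline{f_{\bar z}}$ is holomorphic. Diffeomorphisms preserve orientation unless the contrary is clear, and a quasiconformal (q.c.) harmonic mapping is always understood to be a diffeomorphism. With
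\[
\Lambda_f=\rho(f)(|f_z|+|f_{\bar z}|),\qquad l_f=\rho(f)(|f_z|-|f_{\bar z}|)
\]
one has
\begin{equation}\label{split}
f^*(\rho^2|dw|^2)=l_f^2|dz|^2+4\big(\re\sqrt\Phi\,dz\big)^2,\qquad \Lambda_f^2=l_f^2+4|\Phi| .
\end{equation}
For a locally Lipschitz mapping $g$ we put $|\nabla g|_\rho^2=\rho(g)^2(|g_x|^2+|g_y|^2)$.

We call $\rho$ \emph{admissible} if, for some constant $M$,
\begin{equation}\label{adm}
|\nabla_\lambda\psi|+|\Delta_\lambda\psi|\le M .
\end{equation}
The Gauss curvature of $\rho$ equals $-e^{-2\psi}(1+\Delta_\lambda\psi)$, so it may have either sign. We call $\rho$ \emph{subexponential} if for every $\varepsilon>0$ there is $A(\varepsilon)$ such that
\begin{equation}\label{sub}
|\psi(a)-\psi(b)|\le\varepsilon\,d(a,b)+A(\varepsilon),\qquad a,b\in\Sigma_2 .
\end{equation}
Both conditions pass to the universal cover.

Two q.c. mappings between hyperbolic surfaces are \emph{homotopic modulo the boundary} if they have lifts to $\U$ that agree on $S^1$. A metric $\rho$ on $\U$ has the \emph{Schoen property} if every quasisymmetric homeomorphism of $S^1$ extends to a q.c. $\rho$-harmonic self-mapping of $\U$.

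\subsection{Background}

The Euclidean metric does not have the Schoen property, because its q.c. harmonic self-mappings of $\U$ are bi-Lipschitz in the Euclidean sense \cite{Pav}. Kalaj \cite{Kal} proved the same for all approximately analytic metrics, that is, those for which $\log\rho$ has bounded Euclidean gradient. He contrasted this with the hyperbolic metric, for which the property had been conjectured by Schoen \cite{Sch}. In that case Li and Tam \cite{LT} proved uniqueness, and Wan \cite{Wan} showed that q.c. harmonic mappings are bi-Lipschitz. Existence is due to Markovi\'c, and was extended to variable curvature by Benoist and Hulin.

\begin{proposition}[\cite{Mar,BH2,BH3}]\label{known}
The metric $\lambda$ has the Schoen property. More generally, let $X$ and $Y$ be complete simply connected surfaces whose curvatures lie between two negative constants. Then every quasi-isometry $X\to Y$ is at bounded distance from a unique harmonic map, and this map is a q.c. diffeomorphism.
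\end{proposition}

Higher dimensional versions are in \cite{LM,BH1,BH2}, and Gromov hyperbolic CAT(0) targets are treated in \cite{SW}. Another proof of Markovi\'c's theorem appeared recently in \cite{MY}. All these works use the convexity of the distance function of the target, and so require nonpositive curvature at every point. For closed surfaces no such hypothesis is needed.

\begin{proposition}[Jost and Schoen \cite{JS}]\label{js}
Every diffeomorphism between closed Riemannian surfaces is homotopic to a harmonic diffeomorphism.
\end{proposition}

This leaves the question of what it is, in a metric, that produces the Schoen property. We show that it is neither negative curvature nor completeness, but the rate at which $\rho/\lambda$ varies.

\subsection{Main results}

\begin{theorem}[The main theorem]\label{main}
Let $\Sigma_1,\Sigma_2$ be hyperbolic Riemann surfaces, and let $\rho$ be an admissible subexponential metric on $\Sigma_2$. Then every $K$-q.c. mapping of $\Sigma_1$ onto $\Sigma_2$ is homotopic modulo the boundary to a q.c. $\rho$-harmonic mapping. Every such harmonic mapping is bi-Lipschitz, with a constant that depends only on $K$, $M$ and $A(\cdot)$.

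In particular, every admissible subexponential metric on $\U$ has the Schoen property.
\end{theorem}

\begin{corollary}\label{riem}
Let $Y$ be a smooth Riemannian surface of bounded curvature which is bi-Lipschitz homeomorphic to the hyperbolic plane. Then every quasi-isometry of the hyperbolic plane to $Y$ is at bounded distance from a harmonic bi-Lipschitz diffeomorphism.
\end{corollary}

For instance, $Y$ may be the universal cover of any closed Riemannian surface of genus at least two, or any of the surfaces in Proposition~\ref{known}. Condition \eqref{sub} is sharp in the following sense.

\begin{theorem}\label{conv}
Let $\rho=e^\psi\lambda$ be an admissible metric on $\U$ with $\sup|\nabla_\lambda\psi|<1$. Then $\rho$ has the Schoen property if and only if it is subexponential.
\end{theorem}

We do not know whether the restriction on $\nabla_\lambda\psi$ can be dropped from the ``only if'' part. Unlike existence, uniqueness does depend on the curvature.

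\begin{theorem}\label{nonu}
There is an admissible metric $\rho$ on $\U$, with $C^{-1}\lambda\le\rho\le C\lambda$, for which the identity of $S^1$ has two different q.c. $\rho$-harmonic extensions.
\end{theorem}

For arbitrary metrics, uniqueness is known when the Hopf differentials are integrable \cite{MM}. Nontrivial mappings of Teichm\"uller type that fix $S^1$ go back to Reich and Strebel \cite{RS}. The point of Theorem~\ref{nonu} is that the metric is complete, has bounded curvature and is comparable to $\lambda$.

Section 2 contains the proof of Theorem~\ref{main}. As in \cite{Mar,BH1}, we compare a harmonic mapping with a bi-Lipschitz one near a point where their distance is close to its supremum $D$. In place of convexity we use the fact that harmonic diffeomorphisms minimize energy. A retraction onto a shortest path of an auxiliary metric shows that the far-displaced part of the mapping has energy $e^{o(D)}$. A version of Widman's hole-filling argument \cite{Wid} improves this to $e^{-cD}$ on a smaller region, which is too little for so large a displacement. The resulting bound is independent of the topology, and existence follows from Proposition~\ref{js} by approximation with closed surfaces. The other three results are proved in Section 3.

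\begin{example}
In $\U$ we have $|\nabla_\lambda\log\lambda|=|w|$ and $\Delta_\lambda\log\lambda=1$. By Theorem~\ref{conv}, among the negatively curved metrics
\[
(1-|w|^2)^{-\alpha},\qquad 0<\alpha<2,
\]
only the one with $\alpha=1$ has the Schoen property, although those with $\alpha>1$ are complete. By Theorem~\ref{main}, the metrics $\lambda(1+\log\lambda)^\beta$ have the property for all real $\beta$, although those with $\beta<-1$ have finite diameter. So does $\lambda e^{\sin\log\lambda}$, whose curvature changes sign arbitrarily near $S^1$.
\end{example}

\section{The proof of the main theorem}

We first record three classical results.

\begin{proposition}[\cite{DE,GL}]\label{de}
Every $K$-q.c. self-mapping of $\U$ has the same boundary values as a smooth $L(K)$-bi-Lipschitz diffeomorphism, which depends on these values in a M\"obius equivariant way. Two q.c. self-mappings with the same boundary values are at bounded distance from each other.
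\end{proposition}

\begin{proposition}[\cite{Hei}]\label{heinz}
There are absolute constants $c,C$ such that, if $|\Delta w|\le b|\nabla w|^2$ and $|w|\le c/b$ for $|z|<r$, then $|\nabla w(0)|\le C/(br)$.
\end{proposition}

\begin{proposition}[\cite{Str}]\label{traj}
Let $\Phi\not\equiv0$ be holomorphic in a simply connected plane domain. Call a horizontal or vertical trajectory regular if it does not end at a zero of $\Phi$.

a) The regular trajectories of either kind fill the domain up to a null set. Each of them leaves every compact set in both directions.

b) An arc of a regular trajectory minimizes $\int|\Phi|^{1/2}|dz|$ among curves with the same endpoints. A horizontal arc also minimizes $\int|\re\sqrt\Phi\,dz|$.
\end{proposition}

By a), integrals with respect to $|\Phi|\,dx\,dy$ may be computed along trajectories, by Fubini's theorem in the natural parameter $X+iY=\int\sqrt\Phi\,dz$.

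The next lemma is essentially due to Coron and H\'elein \cite{CH}; see also \cite{MM}. We prove it in the local form that we need.

\begin{lemma}\label{min}
Let $f$ be a $\rho$-harmonic diffeomorphism of $\U$. Let $g:\U\to\U$ be locally Lipschitz and equal to $f$ outside a compact set $W$. Then $\int_W|\nabla f|_\rho^2\le\int_W|\nabla g|_\rho^2$.
\end{lemma}

\begin{proof}
Put $k=f^{-1}\circ g$, and choose a disk $B\Subset\U$ containing $W\cup k(W)$. Then $k$ is the identity near $\partial B$ and maps $B$ onto itself. By \eqref{split},
\[
|\nabla g|_\rho^2=l_f(k)^2|\nabla k|^2+4\big|k^*\re\sqrt\Phi\,dz\big|^2,\qquad |\nabla f|_\rho^2=2l_f^2+4|\Phi| .
\]
Since $|\nabla k|^2\ge2|J_k|$, the area formula gives $\int_Bl_f(k)^2|\nabla k|^2\ge2\int_Bl_f^2$.

If $\Phi\not\equiv0$, let $a$ be the absolute value of the form $k^*\re\sqrt\Phi\,dz$ on the vector $\partial_X$. Then $|k^*\re\sqrt\Phi\,dz|^2\ge a^2|\Phi|$. The mapping $k$ fixes the endpoints of every horizontal cross-cut of $B$, so $\int a\,dX\ge\int dX$ along it, by Proposition~\ref{traj}~b). Hence $\int_Ba|\Phi|\ge\int_B|\Phi|$. The Schwarz inequality now gives $\int_Ba^2|\Phi|\ge\int_B|\Phi|$.
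\end{proof}

In the next four lemmas, $\rho=e^\psi\lambda$ is a smooth metric on $\U$, $f$ is a $\rho$-harmonic diffeomorphism of $\U$, and $F$ is a smooth $L$-bi-Lipschitz diffeomorphism of $\U$. We put
\[
\phi=f\circ F^{-1},\qquad D=\sup d(f,F)=\sup_z d(\phi(z),z),
\]
and assume that $D<\infty$. Define
\[
\E(g,W)=\int_{F^{-1}(W)}|\nabla(g\circ F)|_\rho^2 .
\]
By Lemma~\ref{min}, $\E(\phi,W)\le\E(g,W)$ whenever $g=\phi$ off the compact set $W$. Since $F$ is $L^2$-q.c., $\E(g,W)$ differs from $\int_W|\nabla g|_\rho^2$ by a factor between $L^{-2}$ and $L^2$. Finally, if a mapping $R$ has pointwise Lipschitz constant at most $\theta$ for the metric $\rho$ on $g(W)$, then $\E(R\circ g,W)\le\theta^2\E(g,W)$.

\begin{lemma}\label{loc}
If the oscillation of $\psi$ on $B(a,D+2)$ is at most $\log Q$, then
\[
\int_{B(a,1)}|\nabla\phi|_\lambda^2\le CL^8Q^4(D+2)^2 .
\]
\end{lemma}

\begin{proof}
Let $I(r)=\int_{B(a,r)}|\nabla\phi|_\lambda^2$ and $1\le r<r'\le2$. Let $\eta$ be equal to $1$ on $B(a,r)$, equal to $0$ off $B(a,r')$, and linear in $d(a,\cdot)$ in between. The mapping $g=\exp_a\big((1-\eta)\exp_a^{-1}\phi\big)$ is constant on $B(a,r)$, and $|\nabla g|_\lambda\le|\nabla\phi|_\lambda+(D+2)|\nabla\eta|$. With $Q_1=L^4Q^2$, minimality gives
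\[
I(r)\le2Q_1\big(I(r')-I(r)\big)+CQ_1\frac{(D+2)^2}{r'-r}.
\]
Thus $I(r)\le q^2I(r')+C(D+2)^2/(r'-r)$, where $q^2=2Q_1/(1+2Q_1)$. Iteration along the radii $r_n=2-q^n$ gives $I(1)\le C(D+2)^2(1-q)^{-2}$, and $1-q\ge c/Q_1$.
\end{proof}

For the next two lemmas we use the upper half-plane $\HH$ instead of $\U$. Let $u$ be the signed distance from the geodesic $|w|=1$, positive for $|w|<1$. Let $v(w)$ be the signed distance from $i$ to the projection of $w$ on this geodesic. Then $\lambda^2|dw|^2=du^2+\cosh^2u\,dv^2$, and
\begin{equation}\label{fermi}
\sinh u=\frac{1-|w|^2}{2\im w},\qquad \cosh d(w,i)=\cosh u\cosh v=\frac{1+|w|^2}{2\im w}.
\end{equation}
We write $|dw|_\rho=\rho(w)|dw|$.

\begin{lemma}\label{def}
Suppose that
\begin{equation}\label{fifth}
|\psi(a)-\psi(b)|\le\tfrac15d(a,b)+A .
\end{equation}
For every $j\ge0$ there are a function $U_j(w)\ge0$ and a mapping $P_j(w,\eta)\in\HH$, $0\le\eta\le1$, both locally Lipschitz, with the following properties.

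a) $P_j(w,0)=w$. If $u(w)\le j$, then $U_j(w)=0$ and $P_j(w,\eta)=w$. If $u(w)>j$, then $P_j(w,1)$ has coordinates $(j,v(w))$.

b) On $\{u>j\}$, with a constant $C_0=C_0(A)\ge1$,
\begin{gather*}
|dU_j|\le C_0|dw|_\rho,\qquad |dP_j|_\rho\le C_0\big(|dw|_\rho+U_j|d\eta|\big),\\
|dP_j(\cdot,1)|_\rho\le C_0e^{-3(u-j)/4}|dw|_\rho .
\end{gather*}
\end{lemma}

\begin{proof}
The function $\inf_b\big(\psi(b)+\frac15d(\cdot,b)\big)$ is $\frac15$-Lipschitz and differs from $\psi$ by at most $A$. By smoothing it we obtain $\psi_0$ with $|\nabla_\lambda\psi_0|\le\frac14$ and $|\psi-\psi_0|\le A+1$. It is enough to prove b) for the metric $e^{\psi_0}\lambda$.

For $u\ge j$ put $U_j(u,v)=\int_j^ue^{\psi_0(t,v)}dt$. Let $P_j((u,v),\eta)=(\tilde u,v)$, where $\tilde u\in[j,u]$ is determined by
\[
U_j(\tilde u,v)=(1-\eta)U_j(u,v).
\]
Write $m=e^{\psi_0(u,v)}\cosh u$. For $0\le t\le u$,
\begin{equation}\label{contr}
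e^{\psi_0(t,v)}\cosh t\le2e^{-3(u-t)/4}m .
\end{equation}
This bounds the $v$-component of $dP_j$, and with $t=j$ it gives the last inequality in b). Since $|\partial_v\psi_0(t,v)|\le\frac14\cosh t$, it also gives $|\partial_vU_j(t,v)|\le m$ for $j\le t\le u$. The bound for $dU_j$ follows. The bound for the $u$-component of $dP_j$ follows from
\[
e^{\psi_0(\tilde u,v)}d\tilde u=(1-\eta)\,dU_j-U_j\,d\eta-\partial_vU_j(\tilde u,v)\,dv .\qedhere
\]
\end{proof}

The following estimate is the heart of the proof. It involves no derivatives of $\rho$.

\begin{lemma}\label{key}
For all $A$ and $L$ there is $\varepsilon>0$ with the following property. If $\psi$ satisfies \eqref{fifth} and $|\psi(a)-\psi(b)|\le\varepsilon d(a,b)+A'$, then $D\le D_0(A,A',L)$.
\end{lemma}

\begin{proof}
We show that a contradiction arises when $\varepsilon$ is small in terms of $A,L$, and $D\ge100$ is large in terms of $A,A',L$. The constants $c,C$ depend only on $A$ and $L$.

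Choose $z_0$ with $d(z_0,\phi(z_0))\ge D-1$. After conjugating $\phi$ by an isometry, we may assume that $z_0=ie^{D/4}$ and that $\phi(z_0)$ lies below $z_0$ on the imaginary axis. Then
\begin{equation}\label{deep}
u(\phi(z_0))\ge\tfrac34D-1 .
\end{equation}
Multiply $\rho$ by a constant so that $\psi(i)=0$. With $N=e^{A'+3\varepsilon D}$ we have
\[
N^{-1}\le\rho/\lambda\le N\quad\text{on }B(i,3D).
\]

By \eqref{fermi}, $d(z,i)\le|u(z)|+1$ when $|z|\ge2$. Hence the set
\[
W=\{z\in\HH:|z|\ge2,\ u(\phi(z))\ge0\}
\]
is compact, with $W\subset\overline B(i,D+1)$ and $\phi(W)\subset\overline B(i,2D+1)$. Fix $j_0=j_0(A)\ge2$ such that $C_0e^{-3j_0/4}\le\frac14$.

\smallskip
\emph{Step 1. A shortest path.} Let $\mathcal C=\overline B(i,2D+2)\cap\{u\ge0\}$, a convex half-disk. Choose a continuous function $\vartheta$ with values in $[\frac12,1]$, equal to $1$ for $u\le D/8$ and to $\frac12$ for $u\ge D/4$. Put $\rho'=\vartheta(u)\rho$. Let $\gamma:[0,\ell]\to\mathcal C$ be a $\rho'$-shortest path in $\mathcal C$ between the two corners of $\mathcal C$, parametrized by $\rho'$-length. Then $\ell\le(4D+4)N$. We claim that $u<D/8$ on $\gamma$.

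Let $\ell_j$ be the $\rho'$-length of $\gamma\cap\{u>j\}$. By \eqref{fermi}, $P_j(\gamma,1)$ is a path in $\mathcal C$ with the same endpoints as $\gamma$. So Lemma~\ref{def} gives
\[
\ell_j\le2C_0(\ell_j-\ell_{j+j_0})+\tfrac12\ell_{j+j_0}.
\]
Since $\ell_{j+j_0}\le\ell_j$, it follows that $\ell_{j+j_0}\le\frac{4C_0}{4C_0+1}\ell_j$. Therefore $\ell_{D/8-1}\le CDNe^{-cD}$. If $\gamma$ reached the level $D/8$, we would also have $\ell_{D/8-1}\ge1/N$. These bounds are incompatible when $6\varepsilon<c$ and $D$ is large.

\smallskip
\emph{Step 2. A first bound for the energy.} Let $O$ be the component of $\mathcal C\setminus\gamma$ that contains the connected set $\mathcal C\cap\{u\ge D/8\}$. Since $\gamma$ joins the corners of $\mathcal C$, the set $O$ does not meet $\{u=0\}$. Let $d'$ be the intrinsic $\rho'$-distance in $\mathcal C$. Define
\[
R(w)=\gamma\big(\min\{d'(\gamma(0),w),\ell\}\big)\quad\text{for }w\in O,
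\]
and $R(w)=w$ for all other $w\in\HH$. The displayed formula defines a $1$-Lipschitz mapping for $d'$ which fixes every point of $\gamma$. Moreover $\rho'=\rho$ near $\gamma$. Hence $R$ is locally Lipschitz on the open set $B(i,2D+2)\cup\{u<0\}$, which contains $\phi(z)$ whenever $|z|\ge2$. On this set the pointwise Lipschitz constant of $R$ for the metric $\rho$ is at most $1$. It is at most $\frac12$ where $u>D/4$.

Let $\eta(z)$ be the smaller of $1$ and the hyperbolic distance from $z$ to $\{|z|\le2\}$. Put $g=\phi$ for $|z|\le2$. For $|z|\ge2$, let $g(z)$ be the point at parameter $\eta(z)$ on the hyperbolic segment from $\phi(z)$ to $R(\phi(z))$, parametrized by $[0,1]$. Then $g$ is locally Lipschitz and equals $\phi$ off $W$.

On $W_1=W\cap\{\eta<1\}$ the mapping $g$ takes values in $\mathcal C$, and
\[
|\nabla g|_\lambda\le(1+N^2)|\nabla\phi|_\lambda+(4D+4)|\nabla\eta| .
\]
The set $W_1$ lies in $\overline B(i,D+1)$ and within distance $1$ of a geodesic. So it is covered by $CD$ unit balls with centres in $W_1$. Lemma~\ref{loc}, with $Q=N^2$, gives $\E(g,W_1)\le CN^{14}D^3$.

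On $W\setminus W_1$ we have $g=R\circ\phi$. There the energy density of $g$ is at most that of $\phi$, and at most a quarter of it where $u\circ\phi>D/4$. From $\E(\phi,W)\le\E(g,W)$ we conclude that
\begin{equation}\label{first}
\E\big(\phi,W\cap\{u\circ\phi>D/4\}\big)\le\tfrac43\E(g,W_1)\le CN^{14}D^3 .
\end{equation}

\smallskip
\emph{Step 3. Exponential decay.} For $t\ge1$ and $j\ge0$ put
\[
E(t,j)=\E\big(\phi,\{|z|>e^t,\ u(\phi(z))>j\}\big).
\]
We now compare $\phi$ with $g=P_j(\phi,\eta)$, where $\eta=\min\{1,(\log|z|-t)_+\}$. The two mappings agree off $W$.

Use the conformal coordinate $\log z=t'+i\theta$, $0<\theta<\pi$, in which $|\nabla\eta|\le1$. For $t'\ge1$ the function $U_j\circ\phi$ vanishes for $\theta$ near $0$ and $\pi$. By Wirtinger's inequality,
\[
\int_0^\pi(U_j\circ\phi)^2d\theta\le\int_0^\pi\big(\partial_\theta(U_j\circ\phi)\big)^2d\theta
\le C_0^2\int_{u\circ\phi>j}|\nabla\phi|_\rho^2\,d\theta .
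\]
By Lemma~\ref{def}, the energy of $g$ on $\{t<t'<t+1,\ u\circ\phi>j\}$ is therefore at most $C\big(E(t,j)-E(t+1,j)\big)$. On $\{t'>t+1,\ u\circ\phi>j\}$ it is at most
\[
C\big(E(t+1,j)-E(t+1,j+j_0)\big)+\tfrac12E(t+1,j+j_0).
\]
Minimality gives
\[
E(t,j)\le C\big(E(t,j)-E(t+1,j+j_0)\big)+\tfrac12E(t+1,j+j_0),
\]
and so $E(t+1,j+j_0)\le\frac{2C}{2C+1}E(t,j)$.

Apply this $n=\lfloor D/(4j_0)\rfloor$ times, starting from $(t,j)=(1,D/4)$. With $t_*=1+n\le1+D/8$ and $j_*=D/4+nj_0\le D/2$, we obtain from \eqref{first}
\begin{equation}\label{up}
E(t_*,j_*)\le CN^{14}D^3e^{-cD}.
\end{equation}

\smallskip
\emph{Step 4. A lower bound.} Let $t_*<t<t_*+1$, so that $|z_0|>e^t$. Since $W$ is compact, $u\circ\phi$ attains its maximum on $\{|z|\ge e^t\}$. Since $\phi$ is open, it does so on the semicircle $|z|=e^t$. By \eqref{deep} this maximum exceeds $j_*+1$, while $u\circ\phi<0$ near the ends of the semicircle. Hence the part of the image of the semicircle that lies in $\{u>j_*\}$ has $\rho$-length at least $1/N$. The Schwarz inequality and integration in $t$ give
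\[
E(t_*,j_*)\ge(\pi L^2N^2)^{-1}.
\]
This contradicts \eqref{up} when $48\varepsilon<c$ and $D$ is large.
\end{proof}

We pass from the bound on $D$ to bounds on the derivative by the Bochner formulas, as in \cite{Wan,BH3}. No sign of the curvature is needed here either.

\begin{lemma}\label{bilip}
If $\rho$ satisfies \eqref{adm} and $D\le D_0$, then $f$ is bi-Lipschitz with a constant depending only on $M$, $L$ and $D_0$.
\end{lemma}

\begin{proof}
All constants depend only on $M,L,D_0$. By Lemma~\ref{loc}, the energy of $\phi$ for the metric $\lambda$ is uniformly bounded on unit balls. By the Courant--Lebesgue lemma, every point is surrounded by a small circle whose image is uniformly short. As $\phi$ is a homeomorphism of the disk, the image of the enclosed ball is also small. So $f$ has a uniform modulus of continuity with respect to $d$.

Move a given point and its image to $0$ by M\"obius transformations. Then \eqref{el} and \eqref{adm} give $|\Delta f|\le C|\nabla f|^2$ on a disk of fixed size, and Proposition~\ref{heinz} applies. We conclude that
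\[
H:=\frac{\lambda(f)^2|f_z|^2}{\lambda^2}\le C\quad\text{in }\U .
\]

Let $q=1-|f_{\bar z}/f_z|^2\in(0,1]$, so that $Hq$ is the hyperbolic Jacobian of $f$. Put $\nu=(1+\Delta_\lambda\psi)\circ f$, a bounded function. The Bochner formulas \cite{SY} read
\begin{equation}\label{boch}
\Delta_\lambda\log\big(e^{2\psi\circ f}H\big)=2\nu Hq-2,\qquad \Delta_\lambda\log(1-q)=-4\nu Hq,
\end{equation}
the second one away from the zeros of $\Phi$.

Fix $a\in\U$ and let $r=L(2D_0+1)$. Since $f(B(a,r))\supset B(f(a),1)$,
\begin{equation}\label{area}
\int_{B(a,r)}Hq\,\lambda^2\ge c .
\end{equation}
On $B(a,2r)$ the function $\log H+2\psi\circ f-2\psi(f(a))$ is bounded above and has bounded Laplacian. By \eqref{area} it is at least $-C$ at some point of $B(a,r)$. Harnack's inequality gives $H(a)\ge c$.

If $\Phi\equiv0$, then $q\equiv1$. Otherwise \eqref{boch} gives $\Delta_\lambda q\le Cq$ away from the zeros of $\Phi$, and hence everywhere. The mean $m(t)$ of $q$ over $\partial B(a,t)$ then satisfies $(m'\sinh t)'\le Cm\sinh t$, with $m(0)=q(a)$. By Gronwall's lemma, $m(t)\le Cq(a)$ for $t\le r$. Together with \eqref{area} this gives $q(a)\ge c$. The bounds $c\le H\le C$ and $q\ge c$ prove the lemma.
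\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion about the bi-Lipschitz constant follows by applying Proposition~\ref{de} and Lemmas~\ref{key} and \ref{bilip} to a lift. It remains to prove existence.

Write $\Sigma_2=\U/\Gamma$, and let $G$ be a lift of the inverse of the given mapping. By Proposition~\ref{de} we may assume that $G$ is a smooth diffeomorphism. Its Beltrami coefficient defines a smooth Beltrami differential $\mu$ on $\Sigma_2$, with $\|\mu\|_\infty<1$. If $\Sigma_2$ is closed, existence is Proposition~\ref{js}. So let $\Sigma_2$ be noncompact. Let $o\in\Sigma_2$ be the image of $0$, and normalize $\psi(o)=0$.

\smallskip
\emph{Closed surfaces.} For every integer $k\ge1$ there are a closed hyperbolic surface $Z_k$ and a conformal embedding $\iota_k:B(o,5k)\to Z_k$ such that
\[
1\le\iota_k^*\lambda_{Z_k}/\lambda\le1+1/k .
\]
To see this, take a smoothly bounded domain $Y\Subset\Sigma_2$ so large that its own Poincar\'e metric satisfies these inequalities on $B(o,5k)\Subset Y$. The Fuchsian group of $Y$ is finitely generated and has no parabolic elements. Hence $Y$ covers a closed hyperbolic surface: this is clear for a disk or an annulus, and otherwise one doubles the convex core. By Scott's theorem \cite{Sco}, every compact subset of such a cover embeds in an intermediate finite cover. This gives $Z_k$.

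\smallskip
\emph{Transferring the data.} Choose smooth functions $0\le\chi_k\le1$, equal to $1$ on $B(o,k)$ and supported in $B(o,4k)$, with $|\nabla_\lambda\chi_k|+|\Delta_\lambda\chi_k|\le C/k$. They are obtained by averaging Lipschitz cut-off functions with a fixed smooth radial kernel on $\U$. Transfer $\chi_k\psi$ and $\chi_k\mu$ to $Z_k$ by $\iota_k$, extend them by zero, and call the results $\psi_k$ and $\mu_k$. Since $|\psi|\le4Mk$ on $B(o,4k)$, the metrics $\rho_k=e^{\psi_k}\lambda_{Z_k}$ satisfy \eqref{adm} with a constant independent of $k$.

Fix $\varepsilon>0$. For $k\ge A(\varepsilon)/\varepsilon$ we have $|\psi|\le5\varepsilon k$ on $B(o,4k)$. Hence $\chi_k\psi$ satisfies \eqref{sub} with $C\varepsilon$ in place of $\varepsilon$, where $C$ is absolute. If a geodesic segment in $Z_k$ leaves the support of $\psi_k$, cut it at the first and the last zero of $\psi_k$. We find that
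\[
|\psi_k(a)-\psi_k(b)|\le C\varepsilon\,d(a,b)+2A(\varepsilon)\quad\text{on }Z_k
\]
for all large $k$. Lemma~\ref{key} uses only two values of $\varepsilon$, so its hypotheses hold uniformly for large $k$.

\smallskip
\emph{The limit.} Write $Z_k=\U/\Gamma_k$ in such a way that $\iota_k$ lifts to a holomorphic mapping of $B(0,5k)\subset\U$ fixing $0$, with positive derivative there. By the Schwarz lemma these lifts converge locally uniformly to the identity. It follows that every $\gamma\in\Gamma$ is a limit of elements $\gamma_k\in\Gamma_k$. It also follows that the lifts of $\psi_k$ and $\mu_k$ converge smoothly on compact sets to those of $\psi$ and $\mu$.

Let $G_k$ be the q.c. self-mapping of $\U$ with coefficient $\mu_k$ that agrees with $G$ at three fixed points of $S^1$. Then $G_k\to G$ uniformly on $\overline\U$. Apply Proposition~\ref{js} to the closed surfaces $\U/G_k\Gamma_kG_k^{-1}$ and $(Z_k,\rho_k)$. We obtain a q.c. $\rho_k$-harmonic self-mapping $f_k$ of $\U$ with the boundary values of $G_k^{-1}$, such that
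\[
f_k^{-1}\gamma_kf_k=G_k\gamma_kG_k^{-1}\qquad(\gamma_k\in\Gamma_k).
\]
By Proposition~\ref{de} and Lemmas~\ref{key} and \ref{bilip}, the $f_k$ are uniformly bi-Lipschitz for large $k$. A subsequence converges uniformly on $\overline\U$ and, by elliptic regularity, smoothly on compact sets. The limit $f$ is a bi-Lipschitz $\rho$-harmonic diffeomorphism with the boundary values of $G^{-1}$, and $f^{-1}\gamma f=G\gamma G^{-1}$ for $\gamma\in\Gamma$. So $f$ descends to the required mapping of $\Sigma_1$ onto $\Sigma_2$.
\end{proof}

\section{Applications and the converse}

\begin{proof}[Proof of Corollary~\ref{riem}]
Let $w_0:(\U,\lambda)\to Y$ be bi-Lipschitz. Then $Y$ is complete. Being a q.c. image of the disk, it can be written as $(\U,\rho)$. Its curvature is bounded below, so Yau's Schwarz lemma \cite{Yau} gives $\lambda\le C\rho$.

The q.c. mapping $w_0^{-1}$ is uniformly continuous with respect to $d$, and $w_0$ is Lipschitz into $Y$. Hence the $\rho$-area of $B(a,r)$ tends to $0$ with $r$, uniformly in $a$. Move $a$ to the origin. The upper curvature bound gives $\Delta\rho^2\ge-b\rho^4$ for a fixed $b>0$. By the mean value inequality \cite[Lemma 4.3.2]{MS}, such a function satisfies $\rho(0)^2\le8(\pi r^2)^{-1}\int_{|z|<r}\rho^2$ as soon as the integral is less than $\pi/(8b)$. Thus $\rho\le C\lambda$.

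So $\psi$ is bounded, and by the formula for the curvature $\Delta_\lambda\psi$ is bounded too. Interior estimates then bound $\nabla_\lambda\psi$. Finally, a quasi-isometry of the hyperbolic plane is, up to a reflection, at bounded distance from a q.c. mapping. Theorem~\ref{main} applies.
\end{proof}

For the converse we use the strips $S_s=\{0<\im z<\pi s\}$, $s\ge1$, and we write $S=S_1$. Points of $S$ are written $\tau+i\sigma$. The Poincar\'e density of $S$ is $1/\sin\sigma$, so $\tau$ is arclength on the geodesic $\sigma=\pi/2$. Let
\[
F_s:S_s\to S,\qquad F_s(x+iy)=x+iy/s .
\]
The next lemma says that a harmonic mapping cannot stretch too much along a geodesic on which $\psi$ decreases linearly.

\begin{lemma}\label{strip}
Let $\frac12\le\kappa<1$ and $\varepsilon>0$. Let $\rho=e^\psi\lambda$ be a $C^1$ metric on $S$ such that
\[
|\nabla_\lambda\psi|\le\kappa,\qquad \psi(\tau+i\pi/2)\le-\varepsilon\tau\quad(\tau\ge0).
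\]
Suppose that $f:S_s\to S$ is a bi-Lipschitz $\rho$-harmonic $C^2$ diffeomorphism with the boundary values of $F_s$. Then $(\pi s-2)\varepsilon\le C(\kappa)$.
\end{lemma}

\begin{proof}
The constants $c,C$ depend only on $\kappa$, while $C_f$ may depend on all the data. Write $f(z)=\tau(z)+i\sigma(z)$.

\smallskip
\emph{Step 1. Convex functions.} Let $u$ be the signed hyperbolic distance from a geodesic of $S$. Take an orthonormal frame for $\lambda$ whose first vector is $\nabla_\lambda u$, and let $\psi_1,\psi_2$ be the components of $d\psi$. The Hessian of $e^{\kappa u}$ for the metric $\rho$ is
\[
\kappa e^{\kappa u}\left[\begin{pmatrix}\kappa&0\\0&\tanh u\end{pmatrix}+\begin{pmatrix}-\psi_1&-\psi_2\\-\psi_2&\psi_1\end{pmatrix}\right].
\]
The second matrix has norm at most $\kappa$. So the Hessian is nonnegative for $u\ge j$, where $\tanh j=\kappa$. Consequently
\[
U=\big(e^{\kappa u\circ f}-e^{\kappa j}\big)_+
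\]
is subharmonic in $S_s$.

We use the geodesic with endpoints $a\pm r$, where $a\in\mathbb R$ and $0<r\le\frac12$. For it,
\[
\sinh u=\frac{\cosh r\cos\sigma-\cosh(\tau-a)}{\sinh r\,\sin\sigma}.
\]
If $u>0$, this gives $|\tau-a|<r$ and $\sinh u\le r/\sigma$. If $\tau=a$ and $\sigma\le r/4$, it gives $\sinh u\ge r/(3\sigma)$.

\smallskip
\emph{Step 2. The image stays near the axis.} Put
\[
m=\max\Big\{1,\ \sup_{z\in S_s}\frac{\min\{|z-\tau(z)|,1\}}{\sigma(z)}\Big\}.
\]
This is finite, because $f$ is at bounded distance from $F_s$. We claim that $m\le C$.

Suppose that $|z-a|\ge2r$ and $u(f(z))>0$. Then $|z-\tau(z)|\ge r$, so $\sigma(z)\ge r/m$ and $e^{u(f(z))}\le3m$. Thus $U\le(3m)^\kappa$ in $S_s\cap\{|z-a|\ge2r\}$. Moreover, $U$ vanishes near the part of $\partial S_s$ outside $[a-r,a+r]$, and near both ends of the strip. Comparison with the harmonic measure of the semicircle $|z-a|=2r$ in the upper half-plane gives
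\begin{equation}\label{two}
U(z)\le(3m)^\kappa\,\frac4\pi\arctan\frac{2r}{|z-a|}\le(3m)^\kappa\frac{3r}{|z-a|},\qquad|z-a|\ge2r .
\end{equation}

Let $b\ge2$. Given $z$, choose $a=\tau(z)$, $\delta=\min\{|z-a|,1\}$ and $r=\delta/b$. If $\sigma(z)>r/4$, then $\delta/\sigma(z)<4b$. Otherwise $e^{u(f(z))}\ge\delta/(2b\sigma(z))$, and we apply \eqref{two}. In both cases
\[
\big(\delta/\sigma(z)\big)^\kappa\le(4be^j)^\kappa+18\,b^{\kappa-1}m^\kappa .
\]
Fix $b$ with $18b^{\kappa-1}\le\frac12$, and take the supremum over $z$. The claim follows.

The same argument applies at the upper edge of the strip. Hence there is $c_1=c_1(\kappa)>0$ such that $f$ maps
\[
\Omega=\{1<\im z<\pi s-1\}\quad\text{into}\quad T=\{c_1\le\sigma\le\pi-c_1\}.
\]

\smallskip
\emph{Step 3. Quadratic growth of area.} This step and the next imitate the classical proof that entire minimal graphs are parabolic. Put $p(\tau)=e^{\psi(\tau+i\pi/2)}$ and $V(\tau)=\int_\tau^\infty p<\infty$. On $T$ we have $cp\le\rho\le Cp$. Also $p\le V$, because $\log p$ is $1$-Lipschitz.

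For $z\in\Omega$, let $R(z)$ be the infimum of $\int\Lambda_f|dz|$ over paths in $\Omega$ that start at $z$ and along which $x\to+\infty$. Since $f$ is Lipschitz and at bounded distance from $F_s$,
\begin{equation}\label{decay}
\Lambda_f(z)+R(z)\le C_fe^{-\varepsilon x}\qquad(z=x+iy\in\Omega,\ x\ge0).
\end{equation}
The function $R$ is locally Lipschitz, with $|\nabla R|\le\Lambda_f$. The image of each competing path lies in $T$ and has $\tau\to+\infty$, so
\begin{equation}\label{low}
R(z)\ge cV(\tau(z)).
\end{equation}
Let $E_r=\{z\in\Omega:R(z)<r\}$. We claim that
\begin{equation}\label{quad}
\int_{E_r}\Lambda_f^2\le Cr^2 .
\end{equation}

By \eqref{low}, $f(E_r)$ lies in $T\cap\{V\le Cr\}$. Exhaust this set by rectangles $Q=[\tau_1,\tau_2]\times[c_1,\pi-c_1]$. Since $p\le V$ and $V$ is decreasing, $Q$ has $\rho$-perimeter at most $Cr$ and $\rho$-area at most $Cr^2$. As $l_f^2\le\rho(f)^2J_f$, we get $\int_{f^{-1}(Q)}l_f^2\le Cr^2$.

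By \eqref{split} it remains to estimate $\int|\Phi|$, and we may assume that $\Phi\not\equiv0$. We have $2|\Phi|^{1/2}\le\Lambda_f$, and by \eqref{decay} the vertical cross-sections of $\Omega$ have $\Lambda_f$-length tending to $0$ as $x\to+\infty$. So $E_r$ has diameter at most $r$ in the metric $|\Phi|^{1/2}|dz|$. By Proposition~\ref{traj}~b), every regular vertical trajectory meets $E_r$ in a set of length at most $r$.

Every regular vertical trajectory that meets $f^{-1}(Q)$ also meets its boundary. By \eqref{split}, these trajectories have total transverse measure at most
\[
\int_{f^{-1}(\partial Q)}|\re\sqrt\Phi\,dz|\le\frac12\int_{\partial Q}\rho\,|dw|\le Cr .
\]
Hence $\int_{E_r\cap f^{-1}(Q)}|\Phi|\le Cr^2$. This proves \eqref{quad}.

\smallskip
\emph{Step 4. Conclusion.} By \eqref{low} there is $r_1>0$ with $R\ge r_1$ on $\Omega\cap\{x=0\}$. Let $X$ be large and $r_2=C_fe^{-\varepsilon X}$. By \eqref{decay}, $R\le r_2$ on $\Omega\cap\{x=X\}$. So along every horizontal segment of $\Omega$ from $x=0$ to $x=X$,
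\[
\log\frac{r_1}{r_2}\le\int_{r_2<R<r_1}\frac{\Lambda_f}{R}\,dx .
\]
Apply the Schwarz inequality, integrate in $y$, and use \eqref{quad} on dyadic ranges of $R$. The result is
\[
(\pi s-2)\log^2\frac{r_1}{r_2}\le X\int_{r_2<R<r_1}\frac{\Lambda_f^2}{R^2}\le CX\Big(1+\log\frac{r_1}{r_2}\Big).
\]
Since $\log(r_1/r_2)=\varepsilon X+O(1)$, the lemma follows on letting $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Sufficiency is part of Theorem~\ref{main}. Suppose that $|\nabla_\lambda\psi|\le\kappa$ with $\frac12\le\kappa<1$, and that for some $\varepsilon\in(0,1)$ no constant $A(\varepsilon)$ satisfies \eqref{sub}.

For every $b>0$ there is then a unit speed geodesic $\alpha:[0,t]\to\U$ such that the function $\varphi(\tau)=\psi(\alpha(\tau))+\varepsilon\tau$ satisfies $\varphi(0)-\varphi(t)\ge b$. For each value in $[\varphi(t),\varphi(0)]$, consider the last time $\tau_0$ at which $\varphi$ takes it. Then $\varphi\le\varphi(\tau_0)$ on $[\tau_0,t]$. Since $\varphi$ is $2$-Lipschitz, these times form a set of outer measure at least $b/2$. For large $b$ we can therefore choose $\tau_0$ with $t-\tau_0$ as large as we please, and with $\alpha(\tau_0)$ outside any prescribed ball.

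In this way we obtain conformal mappings $\gamma_n$ of $S$ onto $\U$ with the following two properties. The balls $B_n=B(\gamma_n(i\pi/2),n)$ are pairwise disjoint. The functions $\psi_n=\psi\circ\gamma_n-\psi(\gamma_n(i\pi/2))$ satisfy
\[
\psi_n(\tau+i\pi/2)\le-\varepsilon\tau\qquad(0\le\tau\le n).
\]

Choose $s$ with $(\pi s-2)\varepsilon>C(\kappa)$, the constant of Lemma~\ref{strip}. Let $G$ be an $s$-q.c. self-mapping of $\U$ whose Beltrami coefficient equals that of $F_s^{-1}\circ\gamma_n^{-1}$ on $B_n$, and vanishes off $\bigcup B_n$. We claim that the boundary values of $G^{-1}$ have no q.c. $\rho$-harmonic extension.

Suppose that $f$ is such an extension. By Proposition~\ref{de} and Lemma~\ref{bilip}, $f$ is bi-Lipschitz. Choose conformal mappings $\beta_n$ of $S_s$ onto $\U$ such that $\beta_n^{-1}G\gamma_n$ agrees with $F_s^{-1}$ at three fixed boundary points. These two mappings have the same coefficient on $B(i\pi/2,n)$. So $\beta_n^{-1}G\gamma_n\to F_s^{-1}$, also on the ideal boundary.

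The mappings $f_n=\gamma_n^{-1}f\beta_n$ are uniformly bi-Lipschitz, and harmonic for the metrics $e^{\psi_n}\lambda$. By \eqref{adm} and Schauder estimates, a subsequence of $\psi_n$ converges in $C^{1,1/2}_{\rm loc}$, and a subsequence of $f_n$ converges in $C^2_{\rm loc}$. The limits satisfy all hypotheses of Lemma~\ref{strip}. This contradicts the choice of $s$.
\end{proof}

For the last theorem, let $\mathcal A^1$ be the space of integrable holomorphic functions in $\U$. Let $\mathcal A^\infty$ be the space of holomorphic $\varphi$ with $\sup|\varphi|\lambda^{-2}<\infty$. We need the following facts.

\begin{proposition}\label{facts}
a) \cite{GL} The pairing $\int_\U\chi\bar\varphi\lambda^{-2}$ identifies $\mathcal A^\infty$ with the dual of $\mathcal A^1$. The Bers map $\mathcal S$ is a holomorphic map from the unit ball of $L^\infty(\U)$ to this dual. It vanishes exactly at the coefficients of q.c. self-mappings of $\U$ that fix $S^1$ pointwise. Up to a nonzero constant, $D\mathcal S(0)\mu$ is the functional $\chi\mapsto\int_\U\mu\chi$.

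b) \cite{Sei,DS} Let $(z_j)$ be a hyperbolically separated sequence in $\U$, with lower and upper Seip densities $D^-$ and $D^+$. If $D^->1$, then $\chi\mapsto(\chi(z_j)\lambda(z_j)^{-2})$ is an isomorphic embedding of $\mathcal A^1$ into $\ell^1$. If $D^+<2$, the same formula maps $\mathcal A^\infty$ onto $\ell^\infty$. There are separated sequences with $D^-=D^+=3/2$, and adding a point does not change the densities.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{nonu}]
Take a separated sequence $(z_j)$ with both densities equal to $3/2$. Define a real linear operator $T:\mathcal A^\infty\to(\mathcal A^1)^*$ by
\[
(T\varphi)(\chi)=\sum_j\chi(z_j)\overline{\varphi(z_j)}\lambda(z_j)^{-4}.
\]
By Proposition~\ref{facts}~b) and the Hahn--Banach theorem, $T$ is onto. Interpolating the value $0$ at all $z_j$ and the value $1$ at one more point, we see that $T$ is not injective.

Let $b_\delta\ge0$ be a smooth radial function supported in $B(0,\delta)$, with $\int b_\delta\lambda^2=1$. Let $a$ be the sum of the constant $\delta$ and of the M\"obius translates of $b_\delta$ centred at the points $z_j$. Define
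\[
(T_a\varphi)(\chi)=\int_\U a\chi\bar\varphi\lambda^{-2}.
\]
The function $\chi\bar\varphi\lambda^{-4}$ is M\"obius invariant when $\chi$ and $\varphi$ transform as quadratic differentials. Fix $r$ so that the balls $B(z_j,r)$ are disjoint. By Cauchy's estimates, for $\delta<r/2$ the oscillation of this function on $B(z_j,\delta)$ is at most $C\delta\|\varphi\|\int_{B(z_j,r)}|\chi|$. Hence $\|T_a-T\|\le C\delta$.

For small $\delta$, the operator $T_a$ is therefore onto, and $T_a\varphi=y$ can be solved with $\|\varphi\|\le C\|y\|$, where $C$ is independent of $\delta$. If $T\varphi_0=0$ and $\|\varphi_0\|=1$, we can solve $T_a\varphi_1=T_a\varphi_0$ with $\|\varphi_1\|\le C\delta<1$. So $T_a$ is not injective. Fix such a $\delta$.

The map $\varphi\mapsto\mathcal S(a\bar\varphi\lambda^{-2})$ is of class $C^1$ near $0$, and its derivative at $0$ is a nonzero multiple of $T_a$. By Lyusternik's theorem \cite{IT}, when the derivative is onto, every vector of its kernel is tangent to the zero set. So there is a small $\varphi\neq0$ such that $\mu=a\bar\varphi\lambda^{-2}$ is the coefficient of a q.c. self-mapping $f\neq\mathrm{id}$ that fixes $S^1$ pointwise.

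After any point is moved to $0$ by a M\"obius transformation, $\log a$ and $\mu$ have uniformly bounded derivatives of every order near $0$. By Schauder estimates for the Beltrami equation and the compactness of normalized q.c. mappings, $f$ is a bi-Lipschitz diffeomorphism. For the same reason, $\log(\lambda(f)|f_z|/\lambda)$ and the normalized mappings have uniformly bounded derivatives. Define $\rho$ by
\[
\rho(f)^2|f_z|^2=\lambda^2/a .
\]
Then $\log(\rho/\lambda)$ is bounded, together with its hyperbolic derivatives, so $\rho$ is admissible. The Hopf differential of $f$ is $\rho(f)^2|f_z|^2\bar\mu=\varphi$, so $f$ is $\rho$-harmonic. The identity is harmonic for every conformal metric, and the theorem follows.
\end{proof}

\subsection{Open problems}
a) Is every admissible metric with the Schoen property subexponential? The restriction $\sup|\nabla_\lambda\psi|<1$ is essential only in Steps 1 and 2 of Lemma~\ref{strip}. The metrics $(1-|w|^2)^{-\alpha}$, $\alpha\ge2$, are a natural test case.

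b) Can the metric in Theorem~\ref{nonu} be the lift of a metric on a closed surface?

\end{document}
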